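# On convex lattice polygons of minimal area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A(n)$ be the least area of a convex lattice polygon with $n$ vertices. Bárány and Tokushige proved in 2004 that $A(n)/n^3$ converges, and their computations suggested the value $0.0185067\ldots$ for the limit. We confirm this prediction and identify the limit as an explicit algebraic number $c$. For even $n$ we also obtain the second-order term, namely $A(n)=c(n-2)^3+O(n)$. The proof studies generic integer matrices with two rows for which the sum of the absolute values of the $2$-minors is minimal. Up to equivalence, every sufficiently large such matrix has a row with entries between $0$ and $15$, and the number $15$ is best possible.

## 1. Introduction

A convex polygon with vertices in $\mathbb Z^2$ can have many vertices only if its area is large. More precisely, a classical theorem of Andrews [2] says that
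$$A(n)=\min\{\operatorname{area}(P): P \text{ is a convex lattice polygon with } n \text{ vertices}\}$$
is at least a constant multiple of $n^3$. The explicit bounds
$$\frac1{8\pi^2}\le \frac{A(n)}{n^3}\le\frac1{54}+o(1)$$
are known. The lower bound is due to Rabinowitz [10]. The upper bound comes from the polygon whose edges are the primitive vectors in a large disc. For small values of $n$, see Simpson [11].

The strongest result to date is due to Bárány & Tokushige [4]. They proved that $\lim A(n)/n^3$ exists and, surprisingly, that the disc is not optimal: it is better to take edge vectors from a bounded number of parallel lattice lines. They expressed the limit as the minimum of finitely many extremal problems, which are too numerous to be solved one by one. Their computations suggested the value $0.0185067\ldots$, slightly below $1/54=0.0185185\ldots$. To our knowledge, the matching lower bound has remained open (see [1, Sect. 2] for a recent discussion).

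In this paper we prove that lower bound. Let $\varphi$ be Euler's totient function, write $x_+=\max\{x,0\}$, and put
$$\Phi_b=\sum_{k\le b}\varphi(k),\qquad S_b=\sum_{k\le b}k\varphi(k),\qquad R_b=\Phi_b-\frac{S_b}{b}.$$
The numbers $R_b$ increase from $R_1=0$ to infinity, with $R_{14}=281/14$, $R_{15}=23$ and $R_{16}=417/16$. For $Y\ge0$, consider the finite sum
$$H(Y)=\sqrt Y-\frac23\sum_{b\ge1}\frac{(Y-R_b)_+^{3/2}-(Y-R_{b+1})_+^{3/2}}{S_b}.\tag{1.1}$$
We will see that $H'$ has exactly one zero $Y_*$ in $[24.6,24.7]$. It determines the algebraic numbers
$$H_*=H(Y_*)=0.5001591\ldots\qquad\text{and}\qquad c=\frac1{216H_*^2}=0.0185067\ldots.$$

**Theorem 1.1.** *We have $\lim_{n\to\infty}A(n)/n^3=c$. More precisely,*
$$A(n)=c(n-2)^3+O(n)\quad\text{for even } n,$$
*and $c(n-2)^3-O(n)\le A(n)\le c(n-1)^3+O(n)$ for odd $n$.*

We derive this from a statement about matrices. An integer matrix with two rows is *generic* if its columns are non-zero and pairwise non-parallel. We identify it with its set of columns $V\subseteq\mathbb Z^2$ and define
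$$D(V)=\sum_{\{v,w\}\subseteq V}|\det(v,w)|,\qquad f(m)=\min\{D(V):V\text{ generic},\ |V|=m\}.$$
The number $D(V)$ is the area of the zonogon $\sum_{v\in V}[0,v]$, which has $2|V|$ vertices. The *type* of $V$ is the least $b$ such that, after a unimodular transformation and sign changes of columns, all entries of the first row lie in $\{0,\dots,b\}$.

**Theorem 1.2.** *We have $f(m+1)=8c\,m^3+O(m)$. If $m$ is large enough, then every generic matrix attaining $f(m+1)$ has type exactly $15$.*

Our approach follows a scheme of Kriepke & Schymura [8], found independently by Balla, Filakovský, Kielak, Král' & Schlomberg [3]. These authors bound the number of columns of a generic matrix in terms of its *largest* minor. They slice the columns in a lattice-width direction, pass to a program with weights $\varphi(k)$, and exclude large types by a dual solution and small types by a finite computation. We carry this scheme over to the *sum* of the minors. The passage to zonogons goes back to [11] and [4]. A continuous model with totient weights also appears in [4], where the optimal configuration was found numerically.

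The new step is a dual bound for this non-linear model (Lemma 3.2). It treats all types at once and replaces the extremal problems of [4] by the maximization of the single function $H$. We then control $H$ on an entire half-line by writing it as an Abel integral. This leaves a computation short enough to be displayed.

Two consequences are immediate. For the second, recall that essential simple closed curves on the torus correspond to primitive vectors up to sign, with intersection number $|\det(v,w)|$.

**Corollary 1.3.**

1. *The maximal number of vertices of a convex lattice polygon of area at most $A$ is $(A/c)^{1/3}+O(1)$, where $c^{-1/3}=3.7805\ldots$.*
2. *The minimal total number of pairwise crossings among $m$ pairwise non-isotopic essential simple closed curves on the torus is $8c(m-1)^3+O(m)$.*

Section 2 provides the number-theoretic estimates. Section 3 reduces the problem to the function $H$ and gives the extremal construction. Section 4 bounds $H(Y)$ for $Y\ge79$. Section 5 handles the remaining range and proves both theorems, and Section 6 comments on what is left open.

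## 2. Estimates for weighted sums of the totient function

Let $\mathcal P=\{(k,j)\in\mathbb Z^2:k\ge1,\ \gcd(k,j)=1\}$, and let $\mu$ be the Möbius function. Our first estimate replaces sums over $\mathcal P$ by integrals.

**Lemma 2.1.** *Let $U:\mathbb R\to(0,\infty)$ be convex and $M$-Lipschitz, with $U(s)\to\infty$ as $|s|\to\infty$. Let $T>0$ and $X=T/\min U$. Then*
$$\Big|\sum_{(k,j)\in\mathcal P}\big(T-kU(j/k)\big)_+-\sum_{k\ge1}\varphi(k)\int\big(T-kU(s)\big)_+\,ds\Big|\le\frac{MX^2}{3}.$$

*Proof.* Only $k<X$ contribute. Fix $k$ and let $g=(T-kU)_+$. By convexity, $g'$ has total variation at most $4kM$. For $h>0$, Euler–Maclaurin summation gives
$$\sum_{n\in\mathbb Z}g(nh)-\frac1h\int g=-\frac h2\int B_2(\{s/h\})\,dg'(s).$$
The Bernoulli polynomial satisfies $|B_2|\le1/6$ on $[0,1]$, so the right-hand side is at most $hkM/3$ in absolute value. Now
$$\sum_{\gcd(j,k)=1}g(j/k)=\sum_{d\mid k}\mu(d)\sum_{n\in\mathbb Z}g(nd/k)\qquad\text{and}\qquad\sum_{d\mid k}\mu(d)\frac kd=\varphi(k).$$
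Hence the total error is at most $\frac M3\sum_{k<X}\sum_{d\mid k}d\le MX^2/3$. ∎

For real $x\ge1$, define
$$R(x)=\sum_{k\le x}\varphi(k)\Big(1-\frac kx\Big),\qquad E(x)=R(x)-\frac{x^2}{\pi^2}-\frac16,$$
$$J(x)=\int_1^x\frac{R(t)}{t^2}\,dt-\frac{x}{\pi^2}+\frac1{6x}.$$
Thus $R(b)=R_b$, and $R(x)=\Phi_b-S_b/x$ on $[b,b+1]$.

We use three published explicit bounds. Let $\mathcal M(x)=\sum_{d\le x}\mu(d)$ and $Q(x)=\sum_{d\le x}\mu(d)^2$. Then:

- $|\mathcal M(x)|\le0.571\sqrt x$ for $33\le x\le10^{12}$ (Dress [5]);
- $|\mathcal M(x)|\le x/2360$ for $x\ge617973$ (Dress & El Marraki [6]);
- $|Q(x)-6x/\pi^2|\le\sqrt x/2$ for $x\ge8$ (Moser & MacLeod [9]).

**Lemma 2.2.**

1. *$E(x)\le0.0482\,x$ for $x\ge400$.*
2. *$E(x)\le x/172$ for $22\le x\le400$.*
3. *$J\ge-0.000425$ on $[1,50]$, and $J\le0.000225$ on $[27,50]$.*

*Proof.* (1) For $z\ge1$ with fractional part $\theta$, direct summation gives
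$$\sum_{n\le z}n\Big(1-\frac nz\Big)=\frac{z^2-1}{6}+p(z),\qquad p(z)=\theta(1-\theta)\Big(\frac12+\frac{1-2\theta}{6z}\Big).$$
Clearly $p\ge0$, and $p(z)\le1/8$ if $\theta\ge1/2$. If $\theta<1/2$, then $p(z)\le p(1+\theta)$. On $[1,2]$ we have $p(z)=\frac76-\frac1z-\frac{z^2}6\le\frac76-\frac12 3^{2/3}$. So $p\le0.127$ throughout.

From $\varphi(k)=\sum_{dn=k}\mu(d)n$ and partial summation of $\sum_{d>x}\mu(d)/d^2$, we get
$$E(x)+\frac16=\sum_{d\le x}\mu(d)\,p(x/d)-\frac{x^2}3\int_x^\infty\frac{\mathcal M(t)}{t^3}\,dt.$$
Exactly $(Q(x)+\mathcal M(x))/2$ integers $d\le x$ have $\mu(d)=1$. Moreover, $|\mathcal M(t)|\le0.571\sqrt t+t/2360$ for all $t\ge33$. For $x\ge400$, the right-hand side is therefore at most
$$0.0635\Big(\frac{6x}{\pi^2}+1.071\sqrt x+\frac{x}{2360}\Big)+\frac29\cdot0.571\sqrt x+\frac{x}{7080}\le0.0388x+0.195\sqrt x.$$
This is at most $0.0482x+1/6$ for $x\ge400$.

(2) On $[b,b+1]$, the inequality of arithmetic and geometric means gives
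$$E(x)\le e_b:=\Phi_b-3\Big(\frac{S_b}{2\pi}\Big)^{2/3}-\frac16 .$$
Evaluating these numbers gives the following bounds, each of which is at most $b/172$ in its range.

| $b$ | 22–32 | 33 | 34–48 | 49–100 | 101–200 | 201–399 |
|---|---|---|---|---|---|---|
| $e_b\le$ | 0.12 | 0.191 | 0.196 | 0.28 | 0.4 | 0.7 |

(3) On $[b,b+1]$ we have
$$J(x)=\frac12\sum_{k\le b}\frac{\varphi(k)}k-\frac{\Phi_b-1/6}{x}+\frac{S_b}{2x^2}-\frac x{\pi^2},$$
and $x^3J'(x)$ is a cubic polynomial. It thus suffices to inspect the endpoints and the zeros of these cubics. On $[1,50]$, the only local minima below $-0.0003$ are
$$J(5.28)\approx-0.000420,\qquad J(13.35)\approx-0.000356,\qquad J(19.40)\approx-0.000363,$$
where the arguments are approximate. The maximum on $[27,50]$ is $J(36.68)\approx0.000220$. ∎

## 3. A reduction to a function of one variable

Let $\nu$ be a finite signed measure on $\mathbb R$ with compact support. Its mass, distribution function, potential and energy are
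$$M=\nu(\mathbb R),\quad F(s)=\nu((-\infty,s]),\quad U(s)=\int|s-t|\,d\nu(t),\quad D(\nu)=\frac12\int U\,d\nu.$$
A generic set $W\subseteq\mathcal P$ defines the measure $\nu_W$ with an atom of weight $k$ at $j/k$ for each $(k,j)\in W$. Since $|kj'-k'j|=kk'|j/k-j'/k'|$, we have $D(\nu_W)=D(W)$.

Let $\tilde\nu$ be a second measure, with mass $\tilde M$ and distribution function $\tilde F$. Writing $|s-t|$ as the length of the interval between $s$ and $t$ gives
$$\int U\,d\tilde\nu=\int\big(F(\tilde M-\tilde F)+\tilde F(M-F)\big)\,ds,\qquad D(\nu)=\int F(M-F)\,ds.\tag{3.1}$$
For non-zero positive measures, this can be rearranged to
$$\int U\,d\tilde\nu=\frac{\tilde M}{M}D(\nu)+\frac M{\tilde M}D(\tilde\nu)+M\tilde M\int\Big(\frac FM-\frac{\tilde F}{\tilde M}\Big)^2ds,\tag{3.2}$$
which is a form of Minkowski's inequality for mixed areas.

**Definition 3.1.** An *interval system* is a sequence $I_1\supseteq I_2\supseteq\cdots$ of compact intervals, only finitely many of which are non-empty. Its *size* is $\sum_k\varphi(k)|I_k|$. Its measure is the one with density $\sum_k k\varphi(k)\mathbf 1_{I_k}$.

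An interval system is a continuous model for the set $\{(k,j)\in\mathcal P: j/k\in I_k\}$.

The function $R$ is an increasing bijection from $[1,\infty)$ to $[0,\infty)$, so we may define $G$ by $G(R(x))=1/x$. Explicitly,
$$G(y)=\frac{\Phi_b-y}{S_b}\qquad\text{for }R_b\le y\le R_{b+1}.$$
In particular, $G$ is convex. Since $R(x)=\max_b(\Phi_b-S_b/x)$, we have
$$\Phi_b\le y+S_b\,G(y)\qquad\text{for all }b\ge0,\ y\ge0.\tag{3.3}$$
For $b\ge1$, equality holds exactly if $R_b\le y\le R_{b+1}$. Integrating the identity $G(y)=1-\sum_b\big((y-R_b)_+-(y-R_{b+1})_+\big)/S_b$ term by term shows that
$$H(Y)=\int_0^{\sqrt Y}G(Y-w^2)\,dw=\frac12\int_0^Y\frac{G(y)}{\sqrt{Y-y}}\,dy.\tag{3.4}$$

Inequality (3.3) plays the role of dual feasibility, and the next lemma that of weak duality.

**Lemma 3.2.** *If an interval system has size $m$, mass $\tilde M$ and energy $\tilde D$, then for every $L>0$,*
$$m\le\frac{\tilde D}{L^2}+2L\,H\Big(\frac{\tilde M^2}{4L^2}\Big).$$

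*Proof.* Let $b(s)$ be the number of intervals containing $s$. Then $m=\int\Phi_{b(s)}\,ds$ and $d\tilde F=S_{b(s)}\,ds$. Apply (3.3) with $b=b(s)$ and $y=\tilde F(s)(\tilde M-\tilde F(s))/L^2$, and integrate. By (3.1),
$$m\le\frac{\tilde D}{L^2}+\int_0^{\tilde M}G\Big(\frac{u(\tilde M-u)}{L^2}\Big)\,du.$$
Now substitute $u=\tilde M/2+Lw$ and use (3.4). ∎

Next we attach an interval system to a set $W\subseteq\mathcal P$ with $|W|=m\ge2$. Let $M,F,U$ and $D=D(W)$ belong to $\nu_W$. By increasing $T$ from $0$, we find a number $T>0$ and compact intervals $I_k$ with
$$\{s:kU(s)<T\}\subseteq I_k\subseteq\{s:kU(s)\le T\}\qquad\text{and}\qquad\sum_k\varphi(k)|I_k|=m.\tag{3.5}$$
The freedom in choosing $I_k$ absorbs the jumps that occur when $U$ has a flat minimum. These intervals are nested. We mark the data of this interval system with a tilde, and put
$$\Gamma=\sum_{(k,j)\in\mathcal P\setminus W}\big(T-kU(j/k)\big)_+\ge0.$$

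**Proposition 3.3.** *The number $X=T/\min U$ satisfies $X^2=O(1+M^2/m^2)$, and*
$$\frac{\tilde M}{M}D+\frac M{\tilde M}\tilde D+M\tilde M\int\Big(\frac FM-\frac{\tilde F}{\tilde M}\Big)^2ds+\Gamma\le2D+O\Big(M+\frac{M^3}{m^2}\Big).\tag{3.6}$$

*Proof.* By (3.1), we have $U(s)=\int_{-\infty}^sF+\int_s^\infty(M-F)\ge D/M$. The function $U$ is $M$-Lipschitz, so $U<2\min U$ on an open interval of length $2D/M^2$. This interval lies in $I_k$ for all $k\le X/2$, whence $m\ge2D\,\Phi_{\lfloor X/2\rfloor}/M^2$. Now $\Phi_b\gg b^2$, and $D\ge A(2m)\gg m^3$ by Andrews' theorem. This gives the bound on $X$.

By Lemma 2.1 and (3.5),
$$mT-2D+\Gamma=\sum_{(k,j)\in W}\big(T-kU(j/k)\big)+\Gamma\le\sum_{(k,j)\in\mathcal P}\big(T-kU(j/k)\big)_+\le mT-\int U\,d\tilde\nu+\frac{MX^2}3.$$
Inserting (3.2) gives (3.6). ∎

### 3.1. A construction of type 15

Put $v_b=(Y_*-R_b)_+^{1/2}$, so that $v_1=\sqrt{Y_*}$ and $v_{15}>v_{16}=0$. Let
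$$\sigma_k=\sum_{b=k}^{15}\frac{v_b-v_{b+1}}{S_b}\qquad(1\le k\le16).$$
Let $\nu_*$ be the measure of the interval system $[-\sigma_k,\sigma_k]$, $1\le k\le15$, and let $U_*$ be its potential.

**Lemma 3.4.** *This system has size $3H_*$, mass $2\sqrt{Y_*}$ and energy $H_*$. Moreover, $U_*(\pm\sigma_k)=1/k$ for $k\le15$, and*
$$\min U_*=G(Y_*)=\frac{72-Y_*}{735}\in(0.0643,\,0.0645).$$

*Proof.* The density of $\nu_*$ is $S_b$ for $\sigma_{b+1}<|s|<\sigma_b$. So the mass is $2v_1$, and the distribution function is $v_1+w(s)$, where $w$ is odd and $w(\sigma_b)=v_b$. In the same range of $s$, we have $R_b\le Y_*-w^2\le R_{b+1}$, and therefore
$$\frac{d}{ds}G(Y_*-w^2)=\frac{2ww'}{S_b}=2w=U_*'(s).$$
By (1.1), the equation $H'(Y_*)=0$ reads $2v_1\sigma_1=1$. By symmetry, $U_*(\sigma_1)=2v_1\sigma_1=1=G(0)$. Hence $U_*=G(Y_*-w^2)$ on $[-\sigma_1,\sigma_1]$, which gives the stated values of $U_*$.

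The energy is $\frac12\int_{-v_1}^{v_1}G(Y_*-w^2)\,dw=H_*$. Finally, for $L=1$, equality holds throughout the proof of Lemma 3.2. So the size is $H_*+2H_*$. ∎

From now on we write $L=m/(3H_*)$, so that $H_*L^3=8cm^3$.

**Proposition 3.5.** *We have $f(m+1)\le8cm^3+O(m)$.*

*Proof.* The system $[-L\sigma_k,L\sigma_k]$, $k\le15$, has size $m$. Its measure $\nu_L$ has mass $O(L)$, energy $H_*L^3$ and potential $U_L(s)=L^2U_*(s/L)$. By Lemma 3.4,
$$\{(k,j)\in\mathcal P:kU_L(j/k)\le L^2\}=\{(k,j)\in\mathcal P:k\le15,\ |j/k|\le L\sigma_k\}.$$
This set has $m+O(1)$ elements. Add or remove $O(1)$ vectors $(1,j)$ with $j=L\sigma_1+O(1)$ to obtain a set $W$ with exactly $m$ elements. Each of these vectors has $U_L(j)=L^2+O(L)$. So Lemma 2.1, with $T=L^2$ and $X<16$, yields
$$mL^2-\int U_L\,d\nu_W=\sum_{(k,j)\in W}\big(L^2-kU_L(j/k)\big)=mL^2-\int U_L\,d\nu_L+O(L).$$
Thus $\xi=\nu_W-\nu_L$ satisfies $\int U_L\,d\xi=O(L)$.

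The distribution function of $\xi$ is $O(1)$, and $\xi$ is supported in an interval of length $O(L)$. Hence $D(\xi)=O(L)$ by (3.1), and
$$D(W)=D(\nu_L)+\int U_L\,d\xi+D(\xi)=8cm^3+O(m).$$
Adding the column $(0,1)$ increases this by the mass of $\nu_W$, which is $O(m)$. ∎

## 4. An upper bound on $H$ for large arguments

Replacing $R(x)$ by $x^2/\pi^2+1/6$ turns $H$ into the constant $1/2$, which corresponds to the value $1/54$ of the disc. Here we bound the deviation from this constant.

**Proposition 4.1.** *For every $Y\ge79$, we have $H(Y)\le0.5001585$.*

*Proof.* Define
$$\delta(z)=G(z+\tfrac16)-\frac1{\pi\sqrt z},\qquad K(z)=\int_{-\infty}^z\delta,$$
where the first term of $\delta$ is read as $0$ for $z<-1/6$, and the second as $0$ for $z\le0$. Put $Z=Y-1/6>78.8$. Since $\int_0^Z(z(Z-z))^{-1/2}dz=\pi$, formula (3.4) gives
$$H(Y)-\frac12=\frac12\int_{-\infty}^Z\frac{\delta(z)}{\sqrt{Z-z}}\,dz.\tag{4.1}$$

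*Step 1: Bounds on $\delta$.* For $z>0$, let $x=1/G(z+1/6)$ and $t=\pi\sqrt z$. Then $t^2=x^2+\pi^2E(x)$. If $E(x)\le\alpha x$ with $\alpha>0$, then $t\le x+\pi^2\alpha/2$, and so
$$\delta(z)=\frac{t-x}{xt}\le\frac{\alpha}{2z}\cdot\frac tx\le\frac\alpha{2z}\Big(1+\frac{\pi^2\alpha}{2x}\Big).$$
We have $R_{22}=49.22\ldots$ and $R_{400}=16211.54\ldots$. With $a=0.00292$ and $a'=0.0213$, parts (1) and (2) of Lemma 2.2 therefore give
$$\delta(z)\le\frac az\quad(50\le z\le16200),\qquad\delta(z)\le\frac{a+a'}z\quad(z\ge16200).\tag{4.2}$$

*Step 2: Bounds on $K$.* For $y\ge0$ and any $x\ge1$,
$$\int_0^yG=\int_1^\infty\frac{\min\{y,R(t)\}}{t^2}\,dt\le\int_1^x\frac{R(t)}{t^2}\,dt+\frac yx,$$
with equality if $y=R(x)$. For $z>0$, this means
$$K(z)\le J(x)+\frac{(x-\pi\sqrt z)^2}{\pi^2x},$$
with equality if $R(x)=z+1/6$. We use the equality case for a lower bound, and $x=\pi\sqrt z$ for an upper bound. Note that $R_{50}=253.58$, and that $K(z)\ge0$ for $z\le0$. Lemma 2.2(3) now gives
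$$K(z)\ge-0.000425\quad(z\le250),\qquad K(z)\le0.000225\quad(78\le z\le250).\tag{4.3}$$

*Step 3: A majorant.* Let $z_1=\min\{Z,250\}$ and $z_0=\frac45z_1>50$, and put
$$\bar\delta(z)=\frac az\mathbf 1_{z\ge z_0}+\frac{a'}z\mathbf 1_{z\ge16200}.$$
We claim that $\int_z^Z\delta\le\int_z^Z\bar\delta$ for all $z\le Z$. For $z\ge z_0$, this follows from (4.2). For $z<z_0$, we use (4.2) on $[z_1,Z]$, while (4.3) gives
$$\int_z^{z_1}\delta=K(z_1)-K(z)\le0.00065<a\log\frac54=\int_z^{z_1}\bar\delta.$$

The kernel in (4.1) satisfies $(Z-z)^{-1/2}=\frac12\int_{-\infty}^z(Z-t)^{-3/2}dt$. By the claim and Fubini's theorem, replacing $\delta$ by $\bar\delta$ can only increase (4.1). Evaluating the resulting integral, we get
$$H(Y)-\frac12\le\frac{a\operatorname{arcosh}\sqrt{Z/z_0}+a'\operatorname{arcosh}\sqrt{Z/16200}}{\sqrt Z},\tag{4.4}$$
where the second term is present only if $Z\ge16200$.

*Step 4: Evaluation.* If $Z\le250$, the right-hand side of (4.4) is at most
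$$\frac{a\operatorname{arcosh}\sqrt{5/4}}{\sqrt{78.8}}<0.0001585.$$
If $250\le Z\le16200$, then $z_0=200$. Since $\operatorname{arcosh}v\le2v/3$, we obtain the bound $2a/(3\sqrt{200})<0.00014$.

Finally, let $Z=16200v^2$ with $v\ge1$. The tangent line estimates
$$\operatorname{arcosh}(9v)\le\log(18v)\le0.65v+2.33,\qquad\operatorname{arcosh}v\le0.854v-0.317$$
show that the numerator in (4.4) is at most $0.02015v$. As $0.02015/\sqrt{16200}<0.0001585$, the proof is complete. ∎

## 5. The remaining range and proofs of Theorems 1.1 and 1.2

A convexity property reduces the range $Y\le79$ to finitely many evaluations.

**Lemma 5.1.** *For $0<Y_1\le Y\le Y_2$, we have*
$$H(Y)\le\max\{H(Y_1),H(Y_2)\}\cdot\Big(1+\frac{3(Y_2-Y_1)^2}{32\,Y_1Y_2}\Big).$$

*Proof.* By (3.4), $H(Y)/\sqrt Y=\int_0^1G(Y(1-v^2))\,dv$, which is convex in $Y$. Hence $H(Y)\le\max\{H(Y_1),H(Y_2)\}\sqrt Y\,\ell(Y)$, where $\ell$ is the affine function that agrees with $Y^{-1/2}$ at $Y_1$ and $Y_2$.

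Put $\varepsilon=\sqrt{Y_1/Y_2}+\sqrt{Y_2/Y_1}-2\ge0$. Maximizing $\sqrt Y\ell(Y)$, a cubic in $\sqrt Y$, gives
$$Y\ell(Y)^2\le\frac{(1+\varepsilon/3)^3}{1+\varepsilon/4}\le\Big(1+\frac3{32}(4\varepsilon+\varepsilon^2)\Big)^2.$$
The last inequality follows by clearing the denominator and comparing coefficients. Finally, $4\varepsilon+\varepsilon^2=(Y_2-Y_1)^2/(Y_1Y_2)$. ∎

**Proposition 5.2.** *The point $Y_*$ is well defined and is the unique maximizer of $H$. Moreover, $H(Y_i)\to H_*$ implies $Y_i\to Y_*$.*

*Proof.* For $Y\le1/2$, we have $H(Y)=\sqrt Y-\frac23Y^{3/2}<1/2$. The next two tables list integers $\eta$ with $H(Y)\le\frac12+10^{-5}\eta$, obtained by evaluating (1.1).

$$\begin{array}{c|ccccccccc}
Y&0.5&0.75&1.1&1.4&1.8&2.2&2.6&3&3.4\\
\eta&-2859&-1143&-907&-416&-316&-178&-278&-212&-84\\\hline
Y&3.7&4&4.3&4.6&5&5.6&6.3&7&7.5\\
\eta&-39&-29&-10&-22&-105&-102&-60&-48&-22\\\hline
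Y&8&8.6&9.2&9.6&10&10.4&10.9&11.4&12\\
\eta&-17&-29&-7&5&8&2&3&-1&-21\\\hline
Y&13&14&15&16&17&18.4&19.5&20.5&\\
\eta&-39&-22&-17&-12&-27&-23&-8&-1&
\end{array}$$

$$\begin{array}{c|cccccccc}
Y&26&27&28&29.5&31.5&34&36.5&39\\
\eta&9&5&-1&-18&-14&-12&-18&-11\\\hline
Y&41&43&45&46.5&48&49.5&51.5&54\\
\eta&-5&3&5&7&9&7&5&-3\\\hline
Y&57&60&63&66&69&72&75&79\\
\eta&0&2&1&1&1&3&1&1
\end{array}$$

Any two consecutive entries $(Y_1,\eta_1)$, $(Y_2,\eta_2)$ of the same table satisfy
$$\max\{\eta_1,\eta_2\}+4690\,\frac{(Y_2-Y_1)^2}{Y_1Y_2}<15.9.$$
The same holds for $Y_1=22.3$ and $Y_2=22.4$, where we may take $\eta_1=\eta_2=15$. By Lemma 5.1 and Proposition 4.1,
$$H<0.500159\quad\text{on}\quad[0,20.5]\cup[22.3,22.4]\cup[26,\infty).\tag{5.1}$$

It remains to treat $[R_{14},R_{15}]$ and $[R_{15},R_{16}]$. On $[R_b,R_{b+1}]$ with $b\ge2$, the function
$$\psi(Y)=2\sqrt Y\,H'(Y)=1-2Y+2\sum_{k=2}^b\Big(\frac1{S_{k-1}}-\frac1{S_k}\Big)\sqrt{Y(Y-R_k)}$$
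is strictly concave. Suppose that $\psi(Y_1)>0>\psi(Y_2)$ for two points $Y_1<Y_2$ of this interval. Then $\psi$ has exactly one zero $Y_0$ between them. On $[R_b,R_{b+1}]$, the function $H$ possibly decreases at first, then increases strictly up to $Y_0$, and decreases strictly afterwards. We find
$$\psi(22.3)\approx9.7\cdot10^{-5},\qquad\psi(22.4)\approx-1.7\cdot10^{-5},$$
$$\psi(24.6)\approx6.4\cdot10^{-5},\qquad\psi(24.7)\approx-1.4\cdot10^{-6}.$$

The first pair and (5.1) show that $H<0.500159$ on $[R_{14},R_{15}]$. The second pair shows that $Y_*$ is well defined, and that the maximum on $[R_{15},R_{16}]$ can be attained only at $R_{15}$ or $Y_*$. Since
$$H(24.7)\approx0.50015911>0.500159,$$
the point $Y_*$ is the unique global maximizer. Also, $|\psi|\le|\psi(24.7)|$ on $[Y_*,24.7]$, which gives $H_*=0.5001591\ldots$. The last assertion follows from continuity and (5.1). ∎

*Proof of Theorem 1.2.* Let $V$ be generic with $|V|=m+1$ and $D(V)=f(m+1)$. By minimality, its columns are primitive. All limits below are for $m\to\infty$.

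*The asymptotic formula.* By a theorem of Fejes Tóth & Makai [7], the lattice-width $\omega$ of a planar convex body satisfies $\omega^2\le\frac83\operatorname{area}$. We apply this to the zonogon of $V$, which has area $O(m^3)$ by Proposition 3.5. After a unimodular transformation and sign changes, the first coordinates of the columns are therefore non-negative with sum $O(m^{3/2})$. At most one of them is zero.

Delete a column with smallest first coordinate. This leaves a set $W\subseteq\mathcal P$ with $|W|=m$ and mass $M=O(m^{3/2})$, to which we apply Proposition 3.3. The first two terms of (3.6) have sum at least $2\sqrt{D\tilde D}$. The error term is $O(m^{5/2})=o(D)$. Hence $\tilde D\le D+O(M+M^3/m^2)$.

Put $Y=\tilde M^2/(4L^2)$. Lemma 3.2 and Proposition 3.5 now give
$$8cm^3+2L^3\big(H_*-H(Y)\big)\le\tilde D\le D+O\Big(M+\frac{M^3}{m^2}\Big)\le8cm^3+O(m^{5/2}).\tag{5.2}$$
By Proposition 5.2, it follows that $Y\to Y_*$, and that $D$ and $\tilde D$ both equal $(8c+o(1))m^3$. Dividing (3.6) by $D$ then forces $\tilde M/M\to1$. Therefore
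$$M/L\to2\sqrt{Y_*}.$$
In particular $M=O(m)$, so the middle error term in (5.2) is in fact $O(m)$. This gives $f(m+1)\ge D\ge8cm^3-O(m)$, which matches Proposition 3.5.

*The limit of the potential.* We now know that $D$ and $\tilde D$ both equal $8cm^3+O(m)$. So Proposition 3.3 yields
$$X=O(1),\qquad\Gamma=O(m),\qquad\int\Big(\frac FM-\frac{\tilde F}{\tilde M}\Big)^2ds=O(1/m).\tag{5.3}$$
Let $s_0$ be the midpoint of $I_1$. The systems $(I_k-s_0)/L$ consist of boundedly many intervals in a bounded range. Any subsequential limit has size $3H_*$ and energy $H_*$.

By Proposition 5.2, such a limit has mass $2\sqrt{Y_*}$ and attains equality in Lemma 3.2 with parameter $1$. The equality case of (3.3) then prescribes its density, almost everywhere on its support, in terms of its distribution function. This determines the inverse of the distribution function up to an additive constant. As the support is centred at $0$, the limit measure is $\nu_*$.

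Put $u(s)=U(s_0+Ls)/L^2$. Since $U'=2F-M$, it follows from (5.3) that $u'\to U_*'$ in mean square on bounded intervals. So $u-u(0)\to U_*-U_*(0)$ locally uniformly. At the right endpoints of $I_1$ and $I_2$, the function $U$ takes the values $T$ and $T/2$. On the other hand, $U_*(\sigma_1)=1$ and $U_*(\sigma_2)=1/2$. Comparing differences gives $T/L^2\to1$, and then $u\to U_*$ locally uniformly. By convexity and Lemma 3.4, for large $m$,
$$15\min U<0.97L^2\qquad\text{and}\qquad16\min U>1.02L^2.\tag{5.4}$$

*The type.* The minors of $V$ involving a column $(k,j)\in\mathcal P$ contribute at least $k\min U\gg m^2$ to $D(V)$. The column $(0,1)$ would contribute only $O(m)$. By minimality, $(0,\pm1)\in V$, and this is the deleted column.

Suppose that $V$ has a column with $k\ge16$. By (5.4), it contributes more than $1.02L^2$. The intervals $\{s:kU(s)\le1.01L^2\}$ contain the $I_k$ and are empty for $k\ge16$. For $k=1$, the length exceeds $|I_1|$ by $\gg L$, because $U$ is $M$-Lipschitz. So more than $m$ vectors of $\mathcal P$ satisfy $kU(j/k)\le1.01L^2$, and one of them is not in $V$. This vector would contribute at most $1.01L^2+15$. Exchanging the two vectors decreases $D(V)$, a contradiction.

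If no column had $k=15$, then (5.4) and the Lipschitz property would give $\Gamma\gg L^3$, contradicting (5.3). Finally, an integer linear form $\alpha k+\beta j$ with $\beta\ne0$ takes each value at most $16$ times on $V$. For large $m$, it therefore takes a value of modulus greater than $15$. So no other choice of coordinates does better, and the type is exactly $15$. ∎

*Proof of Theorem 1.1.* Let $P$ be a convex lattice $n$-gon, and choose a linear form that is non-constant on every edge. The two vertices at which it is extremal split the boundary into chains with $m_1$ and $m_2$ edges, where $m_1+m_2=n$. The edge vectors of each chain form a generic set. The region between a chain and the chord joining its ends is half of the corresponding zonogon. By Theorem 1.2 and the convexity of $x^3$,
$$\operatorname{area}(P)\ge\frac{f(m_1)+f(m_2)}2\ge4c\big((m_1-1)^3+(m_2-1)^3\big)-O(n)\ge c(n-2)^3-O(n).$$
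For even $n$, zonogons give $A(n)\le f(n/2)=c(n-2)^3+O(n)$. For odd $n$, deleting a vertex gives $A(n)\le A(n+1)=c(n-1)^3+O(n)$. ∎

## 6. Remarks on the computations and open points

Apart from the cited bounds, the numerical input consists of the finite checks in Lemma 2.2(2),(3) and Proposition 5.2. They were carried out by hand rather than by machine interval arithmetic, and each can be reproduced from the displayed formulas. The margins are necessarily small. The function $H$ has a second local maximum of about $0.500146$ near $Y=22.4$, which corresponds to type $14$.

We have not made the implied constants or the threshold in Theorem 1.2 explicit. The second-order term is nevertheless visible in the known data. The value $A(102)=18570$, computed by Rote (OEIS sequence A089187), is close to $c\cdot100^3\approx18507$, whereas $c\cdot102^3\approx19639$.

For odd $n$, our bounds leave a gap of order $n^2$. The two boundary chains then have different numbers of edges but the same endpoints, and Proposition 3.5 does not control the endpoints precisely enough to close up the polygon.

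**Question 6.1.** What is the order of magnitude of $A(n)-c(n-2)^3$ for odd $n$?
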